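\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title{Sharp dimension thresholds for Bayesian empirical likelihood\\
in quantile regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
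Yang and He (2012) showed that the posterior built from the empirical
likelihood of several regression quantiles is asymptotically normal when the
number $p$ of covariates is fixed. We find the exact order of the error. For
sub-Gaussian designs and all $p\le n$, the expected total variation distance
between the posterior and its normal approximation is of order
$\min\{1,(p^3/n)^{1/4}\}$. The Bernstein--von Mises theorem therefore holds if
and only if $p^3/n\to0$, and no other choice of normal law moves this
threshold. Posterior intervals remain valid beyond it: they have the nominal
asymptotic coverage for every linear functional when $p^2/n\to0$. This
condition is also sharp, as we show by computing the limiting coverage in a
median regression model with $p$ of order $\sqrt n$. The positive results need
no compact parameter space, and they allow flat priors and common slopes.
\end{abstract}

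\section{Introduction}

A linear quantile regression model [Koenker and Bassett (1978)] takes the
$\tau$th conditional quantile of $Y$ given $X\in\R^p$ to be
$X^\top\beta(\tau)$. When only a few levels $\tau$ are modeled there is no
likelihood, and Bayesian inference needs a substitute. Following Lazar (2003),
Yang and He (2012) used the empirical likelihood [Owen (2001)]. Their main
result, Theorem 3.2, says that the resulting Bayesian empirical likelihood
(BEL) posterior is asymptotically normal, is centered at the maximum empirical
likelihood estimator (MELE), and has the asymptotic variance of that
estimator. It assumes a fixed $p$, bounded covariates and a proper prior, and
it gives no rate.

Several authors have proved related theorems for a parameter of fixed
dimension. Chernozhukov and Hong (2003) treated general quasi-posteriors.
Chib, Shin and Simoni (2018) studied exponentially tilted empirical
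likelihood, and Tang and Yang (2022) obtained total variation bounds for a
penalized version of it that covers nonsmooth losses. Chib, Shin and Simoni
(2022) and Chang, Tang and Zhu (2024) let the number of moment conditions
grow.

For a parameter of growing dimension and discontinuous estimating functions,
the closest result we know is that of Belloni and Chernozhukov (2009). It
concerns the quasi-posterior from a quadratic form in the estimating
functions, and requires at least $p^4\log^2n/n\to0$. For linear functionals of
the ordinary quantile regression estimator, He and Shao (2000) proved
asymptotic normality when $p^3=o(n)$ up to logarithmic factors. More is known
for smooth parametric likelihoods. Panov and Spokoiny (2015) gave an example
with critical dimension $n^{1/3}$, while Katsevich (2023) showed that
$p^2=o(n)$ suffices in generalized linear models.

In this article we find two thresholds for BEL in quantile regression. The
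total variation error of the normal approximation has exact order
$\min\{1,(p^3/n)^{1/4}\}$, with no logarithmic factor. The lower bound holds in
every unrestricted model that meets our assumptions, and not only in a worst
case. Posterior intervals are valid under the weaker condition $p^2/n\to0$,
which cannot be replaced by $p^2\le cn$ for any $c>0$.

The usual proof expands the log likelihood uniformly in the parameter. This
cannot reach the second threshold, because the remainder is not small once
$p^3$ exceeds $n$. We evaluate the remainder at a posterior draw instead. The
law of such a draw changes little when one observation is replaced, so that,
given the draw, the remainder is close to a martingale. This insensitivity is
familiar from differential privacy [McSherry and Talwar (2007)]. Leave-one-out
arguments for high-dimensional estimators and posteriors appear in El Karoui
et al.\ (2013) and S\'aenz and Sur (2026).

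Section \ref{sec:bel} defines the posterior. Section \ref{sec:asym} states the
assumptions and results, and Section \ref{sec:disc} describes what remains
open. The proofs of the asymptotic results are in the Appendix.

\section{Bayesian empirical likelihood for quantile regression}\label{sec:bel}

Fix levels $0<\tau_1<\dots<\tau_k<1$. The data $D=\{(X_i,Y_i)\}_{i\le n}$ are
independent copies of $(X,Y)\in\R^p\times\R$, where $X$ includes the intercept
if there is one. The $\tau_j$th quantile of the conditional distribution $F_X$
of $Y$ is $X^\top\beta_0(\tau_j)$. Put $d=kp$ and
$\zeta=(\beta(\tau_1),\dots,\beta(\tau_k))\in\R^d$, with true value $\zeta_0$.
Let $\psi_\tau(u)=1\{u<0\}-\tau$ for $u\ne0$ and $\psi_\tau(0)=0$. The
estimating function $m(X,Y,\zeta)\in\R^d$ has $j$th block
$\psi_{\tau_j}(Y-X^\top\beta(\tau_j))X$, and the empirical likelihood ratio is
\[
\cR(\zeta)=\max\Bigl\{\prod_{i=1}^n nw_i:\ w_i\ge0,\ \sum_iw_i=1,\
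\sum_iw_i\,m(X_i,Y_i,\zeta)=0\Bigr\},
\]
with $\cR(\zeta)=0$ if no weights are feasible.

The parameter ranges over a linear subspace $\cL\subset\R^d$ that contains
$\zeta_0$. A proper subspace expresses restrictions such as common slopes. For
a prior density $p_0$ on $\cL$, the BEL posterior is
\[
\Pi(d\zeta)\propto p_0(\zeta)\cR(\zeta)\,d\zeta .
\]
If the normalizing integral is zero or infinite, we call $\Pi$ undefined and
set all total variation distances to it equal to one. Remark 3.2 of Yang and
He (2012) warns that flat priors give improper posteriors. The next
observation shows that the integral is in fact finite.

\begin{proposition}
If $X_1,\dots,X_n$ span $\R^p$, then $\{\zeta:\cR(\zeta)>0\}$ is bounded. Hence
$\int p_0\cR<\infty$ for every locally integrable $p_0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence with $\cR>0$ along which, for some $j$,
$\|\beta(\tau_j)\|\to\infty$ and $\beta(\tau_j)/\|\beta(\tau_j)\|\to u$.
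Eventually $\psi_{\tau_j}(Y_i-X_i^\top\beta(\tau_j))X_i^\top u>0$ for all $i$
with $X_i^\top u\neq0$, and there is such an $i$. Then no strictly positive
weights are feasible, a contradiction. Finally, $\cR\le1$.
\end{proof}

\section{Asymptotic properties of BEL}\label{sec:asym}

The dimension $p\le n$, the law of $(X,Y)$, the subspace and the prior may all
depend on $n$. The levels and a constant $K\ge1$ are fixed. The positive
constants $c$, $c_0$ and $C$, and the meaning of ``large $n$,'' depend only on
these.

\subsection{Assumptions and expansion of the MELE}

\begin{assumption}\label{as:x}
$E(XX^\top)\succeq I/K$, and $E\exp\{(u^\top X)^2/K\}\le2$ for all unit
vectors $u$.
\end{assumption}

\begin{assumption}\label{as:f}
For each $j$, on the interval $|y-X^\top\beta_0(\tau_j)|\le1/K$, the function
$F_X$ has a derivative $f_X$ that is bounded by $K$ and $K$-Lipschitz. Moreover
$G_j=E\{f_X(X^\top\beta_0(\tau_j))XX^\top\}\succeq I/K$.
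\end{assumption}

Let $\Psi=(\tau_i\wedge\tau_j-\tau_i\tau_j)_{i,j\le k}$ and
$\bar m=n^{-1}\sum_im(X_i,Y_i,\zeta_0)$. Define
\[
V=\Psi\otimes E(XX^\top),\quad G=\operatorname{diag}(G_1,\dots,G_k),\quad
J_n=nGV^{-1}G,\quad \tilde\zeta=\zeta_0-G^{-1}\bar m .
\]
The eigenvalues of $V$ and $G$ lie in $[c,C]$. The matrix $J_n$ is the one in
Theorem 3.2 of Yang and He (2012).

\begin{theorem}\label{th:mele}
Under Assumptions \ref{as:x} and \ref{as:f}, if $p^2\le c_0n$, then any
maximizer $\hat\zeta$ of $\cR$ over $\R^d$ satisfies
$\sqrt n\,\|\hat\zeta-\tilde\zeta\|=O_p\{(p^3/n)^{1/4}\}$.
\end{theorem}

\subsection{Asymptotic normality of the posterior}

We allow the prior a normal factor, which may shrink with $n$ or be absent.

\begin{assumption}\label{as:p}
The prior is
$p_0(\zeta)=\pi(\zeta)\exp\{-\frac12(\zeta-\zeta_{0,n})^\top
J_{0,n}(\zeta-\zeta_{0,n})\}$, where $0\preceq J_{0,n}\preceq KnI$ and
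$(\zeta_0-\zeta_{0,n})^\top J_{0,n}(\zeta_0-\zeta_{0,n})\le Kp$. The function
$\log\pi$ is $Kp$-Lipschitz on $\{\zeta\in\cL:\|\zeta-\zeta_0\|\le1/K\}$. One of
the following holds:
\begin{enumerate}
\item[(a)] $\int_{\cL}\pi\le n^{Kp}\pi(\zeta_0)$;
\item[(b)] $\sup\pi\le n^{Kp}\pi(\zeta_0)$, and
$E|Y-X^\top\beta_0(\tau_j)|^{1/K}\le K$ for each $j$.
\end{enumerate}
\end{assumption}

For fixed $p$, case (a) contains every fixed proper prior allowed by Yang and
He (2012). Case (b) contains the flat prior. Assumption \ref{as:x} relaxes
their bounded support, and Assumption \ref{as:f} is a local version, uniform in
$X$, of their smoothness condition.

Let $\Gamma$ be the normal law on $\cL$ with density proportional to
\[
\exp\Bigl[-\frac n2\{\bar m+G(\zeta-\zeta_0)\}^\top V^{-1}
\{\bar m+G(\zeta-\zeta_0)\}
-\frac12(\zeta-\zeta_{0,n})^\top J_{0,n}(\zeta-\zeta_{0,n})\Bigr].
\]
If $\cL=\R^d$ and $J_{0,n}=0$, then $\Gamma=N(\tilde\zeta,J_n^{-1})$. For a
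matrix $A$, write $\Pi^A$ and $\Gamma^A$ for the laws of $A\zeta$ under $\Pi$
and $\Gamma$.

\begin{theorem}\label{th:up}
Under Assumptions \ref{as:x}--\ref{as:p}, every nonrandom matrix $A$ of rank
$s\ge1$ satisfies
\[
E\,\TV(\Pi^A,\Gamma^A)\le C\,(sp^2/n)^{1/4}.
\]
In particular, $E\,\TV(\Pi,\Gamma)\le C(p^3/n)^{1/4}$.
\end{theorem}

The bound for the full posterior cannot be improved.

\begin{theorem}\label{th:low}
Let $\cL=\R^d$, let Assumptions \ref{as:x}--\ref{as:p} hold, and let $n$ be
large.
\begin{enumerate}
\item[(a)] For all $p\le n$,
$\ E\,\TV(\Pi,\Gamma)\ge c\min\{1,(p^3/n)^{1/4}\}$.
\item[(b)] If $p^2\le c_0n$, then
$E\inf_{\mu,\Sigma}\TV\{\Pi,N(\mu,\Sigma)\}\ge c\min\{1,(p^3/n)^{1/4}\}$.
\end{enumerate}
\end{theorem}

The infimum in (b) is inside the expectation, so the normal law may depend on
the data in any way. Theorems \ref{th:mele}--\ref{th:low} give the following
form of the theorem of Yang and He.

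\begin{corollary}
Let $\cL=\R^d$ and $J_{0,n}=0$, and let Assumptions \ref{as:x}--\ref{as:p}
hold. Then $\TV\{\Pi,N(\tilde\zeta,J_n^{-1})\}\to0$ in probability if and only
if $p^3/n\to0$. In that case $\tilde\zeta$ may be replaced by the MELE.
\end{corollary}

\begin{remark}
For fixed $p$ the exact rate is $n^{-1/4}$, the order of the standardized
Bahadur remainder of a sample quantile [Kiefer (1967)]. The proof of Theorem
\ref{th:low}(a) uses only that $p_0(\zeta)\cR(\zeta)$ is a function of $\zeta$
and the vectors $m(X_i,Y_i,\zeta)$. It therefore applies also to exponentially
tilted empirical likelihood and to quadratic forms in the estimating functions
with a fixed weight matrix.
\end{remark}

\subsection{Coverage of posterior intervals}

Taking $s=1$ in Theorem \ref{th:up} justifies posterior intervals in a range
where the joint posterior is no longer close to any normal law.

\begin{corollary}\label{co:cov}
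Let Assumptions \ref{as:x}--\ref{as:p} hold with $J_{0,n}=0$, and let
$p^2/n\to0$. For any nonrandom $a\in\R^d$ not orthogonal to $\cL$, the
equal-tailed $1-\alpha$ posterior interval for $a^\top\zeta$ covers
$a^\top\zeta_0$ with probability tending to $1-\alpha$.
\end{corollary}

The growth condition is sharp. Consider median regression, with $k=1$,
$\tau_1=1/2$ and the flat prior on $\R^p$. Let $X$ consist of an intercept and
$p-1$ independent symmetric signs, and let $Y=X^\top\beta_0+e$. The error $e$ is
independent of $X$, with median zero and a finite moment of some positive
order. It has a fixed density $f$, which is positive and twice continuously
differentiable near zero. Write $\beta_I$ and $\tilde\beta_I$ for the
intercepts in $\zeta$ and $\tilde\zeta$.

\begin{theorem}\label{th:crit}
In this model, let $p/\sqrt n\to\gamma$ with $0<\gamma^2<c_0$, and put
$\mu=\gamma f'(0)/f(0)^2$. The posterior distribution function of
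$2f(0)\sqrt n(\beta_I-\tilde\beta_I)$ converges in probability to that of
$N(-\mu,1)$. The coverage of the equal-tailed $1-\alpha$ interval for
$\beta_I$ tends to
\[
\Phi(z_{\alpha/2}+\mu)-\Phi(-z_{\alpha/2}+\mu),\qquad
z_{\alpha/2}=\Phi^{-1}(1-\alpha/2),
\]
which is less than $1-\alpha$ whenever $f'(0)\ne0$.
\end{theorem}

For standard log-normal errors, centered at their median, the posterior is
displaced by about $2.5\,p/\sqrt n$ standard errors.

\section{Discussion}\label{sec:disc}

The two thresholds have different causes. The log empirical likelihood jumps
whenever a fitted hyperplane crosses an observation. Across the bulk of the
posterior these jumps add up to a fluctuation of order $(p^3/n)^{1/4}$, which
destroys joint normality. A single coordinate is affected only when $p$ reaches
the order $\sqrt n$, and in Theorem \ref{th:crit} the effect is a bias.

Some questions remain. We do not claim that the bound in Theorem \ref{th:up} is
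optimal for ranks $s=o(p)$. The lower bound against all normal laws is proved
only for $p^2\le c_0n$. The levels $\tau_j$ are fixed throughout, so extreme
quantiles and a growing number of levels are not covered.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\setcounter{theorem}{0}

We take $n$ large and use the local parameter $h=\sqrt n(\zeta-\zeta_0)$,
regarding $\cR$, $p_0$, $\pi$, $\Pi$ and $\Gamma$ as functions or laws of $h$.
From now on $(X,Y)$ is a fresh observation, independent of everything else.
The symbol $P$ integrates over $(X,Y)$ only, and $P_n$ is the empirical
measure. Let $g(h)=n^{-1/2}m(X,Y,\zeta_0+h/\sqrt n)$, and define $g_i(h)$
likewise from $(X_i,Y_i)$. Put
\[
S(h)=\sum_ig_i(h),\quad Z=S(0),\quad T(h)=Z+Gh,\quad
Q(h)=\tfrac12T(h)^\top V^{-1}T(h).
\]
Then $S=T+b+r$, where
\[
b(h)=nPg(h)-Gh,\qquad r(h)=n(P_n-P)\{g(h)-g(0)\}.
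\]
For $a\in\R^d$ with blocks $a_{[j]}$, let $|a|_x=\sum_j|a_{[j]}^\top x|$. Both
$|a^\top g(h)|$ and $|a^\top\{g(h')-g(h)\}|$ are at most $|a|_X/\sqrt n$, and
$P|a|_X^q\le C_q\|a\|^q$. We use the three scales
\[
\delta=(p/n)^{1/2},\qquad \eps=p/\sqrt n,\qquad \rho=(p+\log^2n)^{1/2},
\]
so that $p\delta=\eps\sqrt p=(p^3/n)^{1/2}$. The symbol $\kappa_n$ denotes a
fixed power of $\log n$, which may change from line to line. We write
$W=O_*(t)$ if $E\|W\|^q\le C_qt^q$ for every $q\geq1$.

\subsection{Preparatory results}

Theorem \ref{th:up} is trivial when $p^2>c_0n$. Except in the proof of Theorem
\ref{th:low}(a), we therefore assume $p^2\le c_0n$ with $c_0$ small. In
particular $\delta\le n^{-1/4}$.

With the same exception, we assume $\|X\|\le C\rho$. To justify this, note that
$P(\|X\|>C\rho)\le e^{-2\rho^2}$ for a suitable $C$. Conditioning $X$ on the
complement preserves the quantile model, and preserves the assumptions with
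$2K$ in place of $K$. It changes the law of $D$ by at most $ne^{-2\rho^2}$ in
total variation, and changes $V$ and $G$ by $O(e^{-\rho^2})$. These errors are
smaller than any power of $1/n$.

For all real $x$, the difference $F_X(X^\top\beta_0(\tau_j)+x)-\tau_j$ is at
most $K|x|$ in absolute value, and equals
$f_X(X^\top\beta_0(\tau_j))x+O(x^2)$. Both claims are trivial for $|x|>1/K$.
Hence, for all $h$,
\begin{equation}\label{eq:b}
\|b(h)\|\le C\|h\|^2/\sqrt n,\qquad \|nPg(h)\|\ge c(\|h\|\wedge\sqrt n).
\end{equation}
The second bound follows from the first when $\|h\|\le c\sqrt n$. It extends to
all $h$ because $h_{[j]}^\top g(th)_{[j]}$ is nondecreasing in $t$.

\begin{lemma}\label{le:emp}
There are a variable $\cE=O_*(\sqrt p)$ with $\cE\ge\sqrt p+\|Z\|$ and an event
$\cG$ with $\Pr(\cG^c)\le Ce^{-\rho^2}$ such that, on $\cG$, $\cE\le C\rho$ and
the following hold. For all unit $u\in\R^p$, all $I\subset\{1,\dots,n\}$, all
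intersections $A$ of at most two half-spaces of $\R^{p+1}$, and all $h$,
\begin{gather}
\#\{i:|u^\top X_i|>\log n\}\le p\kappa_n,\qquad
\sum_{i\in I}(u^\top X_i)^2\le C(\rho^2+|I|\log n),\label{eq:few}\\
|(P_n-P)(u^\top X)_+^q1_A|\le\kappa_n\{\delta P(A)^{1/2}+\delta^2\}\quad(q=1,2),
\qquad P_n|u^\top X|^3\le C,\label{eq:vc}\\
\|r(h)\|\le\delta^{1/3}\{(\|h\|\wedge\sqrt n)+\sqrt p\},\qquad
c(\|h\|\wedge\sqrt n)-\cE\le\|S(h)\|\le C\|h\|+\cE,\label{eq:S}\\
\Bigl\|\sum_ig_i(h)g_i(h)^\top-V\Bigr\|\le C(\cE+\|h\|)/\sqrt n.\label{eq:V}
\end{gather}
\end{lemma}

\begin{proof}
Take $\cE=\sqrt p+\|Z\|+\sqrt n\|\sum_ig_i(0)g_i(0)^\top-V\|$. The usual net
bounds for sub-Gaussian vectors [Vershynin (2018), Chapter 4] give
$\cE\le C\{\sqrt{p+x}+(p+x)/\sqrt n\}$ with probability at least $1-4e^{-x}$.
Next, $E\exp\{\sum_{i\in I}(u^\top X_i)^2/K\}\le2^{|I|}$. A union bound over $I$
and a $1/2$-net of the sphere gives the second part of \eqref{eq:few}.

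We use the relative deviation inequality of Vapnik and Chervonenkis
[Boucheron, Bousquet and Lugosi (2005), Theorem 5.1]. For a class of sets of VC
dimension $v$, with probability at least $1-8e^{-x}$, every member satisfies
$|P_nA-PA|\le C\{(tPA)^{1/2}+t\}$, where $t=\{v\log(2n+1)+x\}/n$. Apply this
with $x=\rho^2$ to intersections of at most three half-spaces, so that
$t\le\kappa_n\delta^2$. The first part of \eqref{eq:few} follows. Now write
$(u^\top X)_+^q=\int_0^\infty qy^{q-1}1\{u^\top X>y\}\,dy$ and use the inequality
for $y\le\log n$. By \eqref{eq:few} and Assumption \ref{as:x}, the range
$y>\log n$ contributes at most $\kappa_n\delta^2$ for $q\le2$, and at most
$\kappa_n\delta^2\rho=o(1)$ for $q=3$. This proves \eqref{eq:vc}.

The difference of the $j$th scores at $h$ and at $0$ is almost surely a
bounded linear combination of four indicators $1_A$. Each has conditional
probability at most $K|h|_X/\sqrt n$ given $X$. With $x=\|h\|\wedge\sqrt n$,
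\eqref{eq:vc} gives
$\|r(h)\|\le\kappa_n\{(\eps x)^{1/2}+\eps\}\le\kappa_n\delta^{1/2}(x+\sqrt p)$.
Together with \eqref{eq:b}, this proves \eqref{eq:S}. For the same sets,
\eqref{eq:vc} gives
$P_n(u^\top X)^21_A\le C\|h\|/\sqrt n+\kappa_n\delta^2$, which proves
\eqref{eq:V}.
\end{proof}

Because $\Pr(\cG^c)$ is smaller than any power of $1/n$, polynomially bounded
variables may be ignored off $\cG$ in all moment bounds below.

Fix $C_1\ge\sqrt k$ and let $B^*=\{\|h\|\le C_1\rho\}$. With $C_2$ large in
terms of $C_1$, define
\[
F(\lambda,h)=\sum_i\log\{1+\lambda^\top g_i(h)\},\qquad
\ell(h)=\max_{\|\lambda\|\le C_2\rho}F(\lambda,h),
\]
and let $\lambda(h)$ be a maximizer. Take $c_0$ so small that $K\eps\le1$, that
$|\lambda^\top g|\le1/2$ in this maximum, and that $|h|_X/\sqrt n\le1/K$ on
$B^*$. Then $\ell$ is defined for every data set. For $B\subset B^*\cap\cL$,
let $\Pi_B$ have density proportional to $e^{-\ell}p_01_B$, and let $\Gamma_B$
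be $\Gamma$ conditioned on $B$. Part (i) of the next lemma is a version of the
standard dual expansion; see Hjort, McKeague and Van Keilegom (2009).

\begin{lemma}\label{le:loc}
The following hold with constants $c$, $C$ and $C_3$ that do not depend on
$C_1$.
\begin{enumerate}
\item[(i)] On $\cG$, for $h\in B^*$ and $\|\lambda\|\le C_2\rho$,
\begin{equation}\label{eq:hess}
\|\nabla_\lambda^2F(\lambda,h)+V\|\le C(\cE+\|h\|+\|\lambda\|)/\sqrt n .
\end{equation}
Moreover $\|\lambda(h)\|\le C\|S(h)\|\le C_2\rho/2$, $\ell(h)=-\log\cR(h)$, and
$c\|S(h)\|^2\le\ell(h)\le C\|S(h)\|^2$.
\item[(ii)] On $\cG$, $-\log\cR(h)$ is at least $c\rho\|h\|$ for
$C_3\rho\le\|h\|\le\sqrt n/K$, and at least $cn^{3/4}$ for larger $\|h\|$. Also
$\Gamma(\|h\|>C_3\rho)\le e^{-\rho^2}$. Outside a further event of probability
$C/n$, the same bound holds for $\Pi$.
\item[(iii)] If $B$ is nonrandom and contains $\{h\in\cL:\|h\|\le C_3\rho\}$,
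then draws from $\Pi_B$ and $\Gamma_B$ are $O_*(\sqrt p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the arithmetic--geometric mean inequality,
\begin{equation}\label{eq:dual}
-\log\cR(h)\ge F(\lambda,h)\quad\text{whenever all }1+\lambda^\top g_i(h)>0 .
\end{equation}
Equality holds at a stationary point, where the weights
$1/\{n(1+\lambda^\top g_i)\}$ are feasible.

(i) The Hessian differs from $-\sum_ig_ig_i^\top$ by at most
$C\sup_{\|u\|=1}\sum_i|\lambda^\top g_i|(u^\top g_i)^2\le C\|\lambda\|/\sqrt n$.
So \eqref{eq:V} gives \eqref{eq:hess}, whose right side is $o(1)$. Thus $F$ is
strongly concave on the ball, with gradient $S(h)$ at zero. The other claims
follow.

(ii) and (iii). Take $\lambda=tS/\|S\|$ in \eqref{eq:dual}, with
$0\le t\le c\sqrt n/\rho$. Then $F\ge t\|S\|-Ct^2$, and so
$-\log\cR\ge c\|S\|\min(\|S\|,\sqrt n/\rho)$. Since $\rho^2\le\sqrt n$, the
bounds on $\cR$ follow from \eqref{eq:S}. The law $\Gamma$ has mean of norm at
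most $C\cE$ and covariance eigenvalues in $[c,C]$ on $\cL$. This gives the
claims about $\Gamma$ and $\Gamma_B$.

Normalize $\pi$ to equal one at $h=0$. The set $\{h\in\cL:\|h\|\le\sqrt d\}$ has
volume at least one, and on it $p_0\cR\ge e^{-C\cE^2}$ by (i). So the
normalizing integrals of $\Pi$ and $\Pi_B$ are at least $e^{-C\cE^2}$ on $\cG$.
Also $p_0(h)\le e^{\|h\|}$ for $\|h\|\le\sqrt n/K$. By (i) and \eqref{eq:S}, the
density of $\Pi_B$ is at most $\exp(C\cE^2-c\|h\|^2)$, which proves (iii).

The integral of $p_0\cR$ over $C_3\rho\le\|h\|\le\sqrt n/K$ is at most
$C^de^{-cC_3\rho^2}$, which suffices for large $C_3$. In case (a) of Assumption
\ref{as:p}, the rest contributes at most $n^{Cp}\exp(-cn^{3/4})$, which is
negligible. In case (b), that bound covers $\|\zeta-\zeta_0\|\le n^{5K}$.

For the remaining region, let $M=n^{2K}$. With probability at least $1-C/n$,
all the errors $|Y_i-X_i^\top\beta_0(\tau_j)|$ are at most $M$. Let $\beta$ be
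the largest block of $\zeta-\zeta_0$, and let $\lambda$ equal
$\sqrt n\beta/(4M)$ in that block and zero elsewhere. Since
$\psi_\tau(e-x)x\ge c|x|-2|e|$, we have
$1+\lambda^\top g_i\ge\frac12+c|\beta^\top X_i|/M$. By \eqref{eq:vc} and
H\"older's inequality, $|\beta^\top X_i|\ge c\|\beta\|$ for at least $cn$
indices. So \eqref{eq:dual} gives $\cR\le2^n(CM/\|\zeta-\zeta_0\|)^{cn}$, and the
region contributes at most $n^{-cn}$.
\end{proof}

\subsection{Expansion of the MELE}

\begin{proof}[Proof of Theorem \ref{th:mele}]
Let $\hat h$ correspond to $\hat\zeta$, and let $\tilde h=-G^{-1}Z$. On $\cG$,
$-\log\cR(\hat h)\le\ell(0)\le C\cE^2$. Lemma \ref{le:loc}, with $C_1$ large,
first gives $\hat h\in B^*$ and then $\|\hat h\|\le C\cE$. Also
$\ell(\hat h)\le\ell(\tilde h)$ gives $\|S(\hat h)\|\le C\|S(\tilde h)\|$. As
$T(\tilde h)=0$,
\[
\|\hat h-\tilde h\|\le C\sup_{\|h\|\le C\cE}\|b(h)+r(h)\| .
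\]
By \eqref{eq:b}, it suffices to show that
$\sup_{\|h\|\le M\sqrt p}\|r(h)\|=O_p(\sqrt{p\delta})$ for fixed $M$.

We use Corollary 5.1 of Chernozhukov, Chetverikov and Kato (2014) in the
following form. Suppose a class of sets has VC dimension at most $v$, its
members lie in one set of probability at most $a$, and each has probability at
most $\sigma^2\le a$. Then
\[
E\sup\sqrt n|P_n-P|\le C\bigl[\sigma\{v\log(3a/\sigma^2)\}^{1/2}
+vn^{-1/2}\log(3a/\sigma^2)\bigr].
\]
Fix $j$, let $e=Y-X^\top\beta_0(\tau_j)$, and let $A$ be one of the sets on which
the $j$th score changes between $0$ and $h$. Write
\[
(u^\top X)_+1_A=\sum_{l\ge0}\int_0^\infty
1\{A,\ u^\top X>y,\ l\delta\le|e|<(l+1)\delta\}\,dy .
\]
For fixed $l\le M\log n$ and $y\le\log n$, the sets on the right force
$|h_{[j]}^\top X|\ge l\sqrt p$. So the inequality applies with $v=Cp$,
$a=C\delta$ and $\sigma^2=C\delta\exp\{-c_M(l^2+y^2)\}$. Summing and integrating
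gives $C_M(\sqrt{p\delta}+\kappa_n\eps)$. By \eqref{eq:few}, the other values of
$(l,y)$ involve at most $2p\kappa_n$ observations and contribute at most
$\kappa_n\eps$ on $\cG$. Finally, $\kappa_n\eps=o(\sqrt{p\delta})$.
\end{proof}

\subsection{Stable draws}

Let $\omega$ be drawn, given $D$, from a positive density $\nu(\cdot\mid D)$ on
a fixed space. Let $D_{-i}$ be $D$ without observation $i$, and let $D^{(i)}$ be
$D$ with that observation replaced by $(X,Y)$. We call $\omega$ \emph{stable}
if there are $c_i=c_i(\omega,D)$ and $\xi_i=\xi_i(\omega,D,X)$ such that,
uniformly in $i$,
\[
|\log\nu(\omega\mid D^{(i)})-c_i|\le\xi_i,\qquad \xi_i=O_*(\delta),\qquad
e^{\xi_i}=O_*(1).
\]
It is important that $\xi_i$ does not depend on $Y$. Below, $B$ is as in Lemma
\ref{le:loc}(iii).

\begin{lemma}\label{le:stab}
A fixed number of conditionally independent draws from $\Pi_B$ and $\Gamma_B$
is stable. Suppose $\omega$ is stable and $h$ is a function of $\omega$. Let
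$a=V^{-1}S(h)+\eta z$, where $z\sim N(0,I_d)$ is independent and $\eta>0$ is
fixed. Then $(\omega,a)$ is stable, with constants depending on $\eta$.
\end{lemma}

\begin{proof}
Log densities add, so we treat each draw separately. Use the indices $-i$ and
$(i)$ for quantities computed from $D_{-i}$ and $D^{(i)}$, and let
$u=\ell^{(i)}-\ell_{-i}$. Then
\[
\log(1+\lambda_{-i}^\top g)\le u\le\log(1+\lambda^{(i)\top}g),
\]
so $|u|\le\log2$. Likewise $|\ell-\ell_{-i}|\le\log2$, so
$\Pi_{B,-i}\le4\Pi_B$. On $\cG$ the function $F$ is strongly concave, and each
of its terms has gradient at most $C\rho/\sqrt n$. Hence $\lambda_{-i}$ and
$\lambda^{(i)}$ are within $C\rho/\sqrt n$ of $\lambda$, and
\[
|u(h)|\le\bar u(h):=C|\lambda(h)|_X/\sqrt n+C\rho^2/n .
\]
The log density of $\Pi_B^{(i)}$ relative to $\Pi_{B,-i}$ is
$-u(h)-\log\Pi_{B,-i}e^{-u}$. Its absolute value is always at most $2$, and is at
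most $\bar u(h)+C\Pi_B\bar u$ on $\cG$. By Lemma \ref{le:loc},
$\lambda(h)=O_*(\sqrt p)$. Since $X$ is independent of $\lambda(h)$ and
$\rho^2/n\le\delta$, this bound is $O_*(\delta)$. The same argument applies to
$\Gamma_B$, with $u(h)=(V^{-1}Gh)^\top g(0)$.

Replacing observation $i$ changes the log density of $a$ by
$z^\top x/\eta-\|x\|^2/(2\eta^2)$, where $x=V^{-1}\{g(h)-g_i(h)\}$. This is
bounded by $(|V^{-1}z|_X+|V^{-1}z|_{X_i})/(\eta\sqrt n)+C\rho^2/(n\eta^2)$, which
has the required moments.
\end{proof}

In the next two lemmas $\omega$ is stable, and $h,h'\in B^*\cap\cL$ are
functions of $\omega$ of size $O_*(\sqrt p)$. Put $\Delta=h'-h$ and
$\mathsf d=(E\|\Delta\|^2)^{1/2}$. Write $\Delta r=r(h')-r(h)$, and define
$\Delta g$, $\Delta g_i$, $\Delta b$ and $\Delta S$ likewise. Let
$\chi_i=1\{\Delta g_i\ne0\}$, and let $\cF_i$ be generated by $\omega$ and the
first $i$ observations.

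\begin{lemma}\label{le:mart}
Given $(\omega,D_{-i})$, observation $i$ has a density $L_i$ relative to $P$,
and $|L_i-1|\le\xi_i'(\omega,D,X)=O_*(\delta)$. For every function $a$ of
$\omega$ and every fixed $q\ge1$,
\begin{equation}\label{eq:flip}
E\{|a|_{X_i}^q\chi_i\mid\omega,D_{-i}\}\le O_*(1)\,\|a\|^q\|\Delta\|/\sqrt n .
\end{equation}
The martingale $M=\sum_i\{\Delta g_i-E(\Delta g_i\mid\cF_{i-1})\}$ satisfies
$E(M\mid\omega)=0$ and
\begin{equation}\label{eq:mart}
\|\Delta r-M\|\le O_*(\delta)\|\Delta\|,\qquad
E(a^\top M)^2\le n^{-1/2}E\{O_*(1)\|a\|^2\|\Delta\|\}.
\end{equation}
Moreover $E\|\Delta r\|^2\le C\eps\mathsf d$.
\end{lemma}

\begin{proof}
By Bayes' rule, $L_i=\nu(\omega\mid D^{(i)})/P\nu(\omega\mid D^{(i)})$. We may
therefore take $\xi_i'=\{\xi_ie^{\xi_i}+P(\xi_ie^{\xi_i})\}Pe^{\xi_i}$. Assumption
\ref{as:f} gives $P(\Delta g\ne0\mid X)\le K|\Delta|_X/\sqrt n$. Integrating
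first over $Y$ and then using H\"older's inequality in $X$ proves
\eqref{eq:flip}. The second bound in \eqref{eq:mart} follows. The same
calculation with $\|X_i\|^2$ in place of $|a|_{X_i}^q$ gives
$E\|M\|^2\le\sum_iE\|\Delta g_i\|^2\le C\eps\mathsf d$. Next,
\begin{equation}\label{eq:comp}
\Delta r-M=\sum_iE\bigl[P\{(L_i-1)\Delta g\}\mid\cF_{i-1}\bigr].
\end{equation}
For a unit vector $u$,
$|P\{(L_i-1)u^\top\Delta g\}|\le KP(\xi_i'|u|_X|\Delta|_X)/n
\le C(P\xi_i'^2)^{1/2}\|\Delta\|/n$. Since $\Delta$ is $\cF_0$-measurable, this
gives the first bound in \eqref{eq:mart}, and with it the last claim.
\end{proof}

The density of $\Pi_B$ relative to $\Gamma_B$ is proportional to $e^U$, where
$U=Q-\ell+\log\pi$.

\begin{lemma}\label{le:exp}
We have
\[
U(h)-U(h')=S(h)^\top V^{-1}\Delta r+\Delta^\top GV^{-1}r(h')+R_n,\qquad
E|R_n|\le C\eps(\mathsf d+\eps).
\]
\end{lemma}

\begin{proof}
We work on $\cG$. Let
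$\Xi(\lambda,h)=F(\lambda,h)-\lambda^\top S(h)+\frac12\lambda^\top V\lambda$ and
$\lambda^\circ=V^{-1}S(h)$. By \eqref{eq:hess}, the gradients of $\Xi(\cdot,h)$
and $\Xi(\cdot,h')$ are $O_*(\eps)$, uniformly for
$\|\lambda\|\le C(\|S(h)\|+\|S(h')\|)$. At $\lambda^\circ$ the gradients of
$F(\cdot,h)$ and $\Xi(\cdot,h)$ agree. Strong concavity therefore gives
\begin{equation}\label{eq:lam}
\lambda(h)=\lambda^\circ+O_*(\eps),\qquad
\ell(h)=\tfrac12S(h)^\top V^{-1}S(h)+\Xi(\lambda^\circ,h)+O_*(\eps^2),
\end{equation}
and the same at $h'$. Since $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$,
\[
|\Xi(V^{-1}S(h'),h')-\Xi(\lambda^\circ,h)|\le O_*(\eps)\|\Delta S\|
+\frac2n\sum_i|\lambda^\circ|_{X_i}^2\chi_i .
\]
By Jensen's inequality, replacing $\lambda^\circ$ by $a=\lambda^\circ+z$ does not
decrease the expectation of the last term. Since $(\omega,a)$ is stable,
\eqref{eq:flip} bounds that expectation by $C\eps\mathsf d$.

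The increment of $\frac12S^\top V^{-1}S-Q$ from $h$ to $h'$ is exactly
\[
\{b(h)+r(h)\}^\top V^{-1}G\Delta+\{S(h)+G\Delta\}^\top V^{-1}(\Delta b+\Delta r)
+\tfrac12\|V^{-1/2}(\Delta b+\Delta r)\|^2 .
\]
The parts of the first two terms that involve $r$ add up to the two terms in
the lemma. We have $b(h)=O_*(\eps)$, and the Lipschitz condition on $f_X$ gives
$\|\Delta b\|\le O_*(\delta)\|\Delta\|$. The increment of $\log\pi$ is at most
$K\eps\|\Delta\|$. So all the other terms are bounded by
$O_*(\eps)\|\Delta\|+O_*(\eps^2)+C\|\Delta r\|^2$, and Lemma \ref{le:mart}
completes the proof.
\end{proof}

\subsection{Asymptotic normality of the posterior}

\begin{proof}[Proof of Theorem \ref{th:up}]
Let $H$ be the projection of $\cL$ with kernel $\cL\cap\ker A$ that is
orthogonal for the precision matrix of $\Gamma$. It is nonrandom, has rank at
most $s$ and norm at most $C$, and $Ah=AHh$. Under $\Gamma$, the vectors $Hh$
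and $h-Hh$ are independent. Take
\[
B=\{h\in\cL:\|Hh\|\le C_4\rho,\ \|h-Hh\|\le C_4\rho\},
\]
with $C_4$ so large that $B$ contains the ball of radius $2C_3\rho$ in $\cL$,
and set $C_1=2C_4$. The independence persists under $\Gamma_B$. By Lemma
\ref{le:loc}, replacing $\Pi$ and $\Gamma$ by $\Pi_B$ and $\Gamma_B$ costs at
most $C/n$ in expected total variation. Let
$\cK=E\,\mathrm{KL}(\Pi_B^H\,\|\,\Gamma_B^H)$, which is finite because $U$ is
bounded on $B$.

Given $D$, draw $h\sim\Pi_B$ and $h^\dagger\sim\Gamma_B$ independently, and put
$h'=Hh^\dagger+(h-Hh)$. The density of $\Pi_B$ relative to the conditional law
of $h'$, evaluated at $h$, is $e^{U(h)}/E\{e^{U(h')}\mid h,D\}$. Projecting by
$H$ does not increase the divergence, so Jensen's inequality gives
\[
\cK\le E\{U(h)-U(h')\}.
\]
We apply Lemma \ref{le:exp}. With $a=V^{-1}S(h)+z$, the first term there has
expectation $E(a^\top\Delta r)$. Apply Lemma \ref{le:mart} to the stable draw
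$(h,h^\dagger,a)$. Since $E(a^\top M)=0$, this expectation is at most
$C\delta\sqrt p\,\mathsf d=C\eps\mathsf d$. The same lemma for the pair $(0,h')$
bounds the expectation of the second term by $C\eps\mathsf d$. Thus
\begin{equation}\label{eq:K}
\cK\le C\eps(\mathsf d+\eps).
\end{equation}

Talagrand's (1996) inequality states that $W_2^2\le2\,\mathrm{KL}$ relative to a
standard normal law, where $W_2$ is the quadratic Wasserstein distance. On
$\cG$, the divergence of $\Pi_B^H$ from $\Gamma^H$ exceeds that from
$\Gamma_B^H$ by at most $2e^{-\rho^2}$. We can therefore couple $h$ with
$h^*\sim\Gamma$, given $D$, so that
\begin{equation}\label{eq:W}
E\|Hh-Hh^*\|^2\le C(\cK+1/n).
\end{equation}
Both $Hh^*$ and $Hh^\dagger$ have mean squared distance at most $Cs$ from the
mean of $\Gamma^H$. Hence $\mathsf d^2\le C(s+\cK)$. With \eqref{eq:K} and
$\eps\le1$, this gives $\cK\le C\eps\sqrt s$. Pinsker's inequality completes the
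proof.
\end{proof}

In the remaining proofs $B$ is the ball of radius $C_4\rho$, which corresponds
to $H=I$. Write $o_*(t)$ for a variable that is both $O_*(t)$ and $o_p(t)$; all
its $L^q$ norms are then $o(t)$. For $H=I$ we have $\cK\le Cp\delta$. So
\eqref{eq:W}, \eqref{eq:b} and \eqref{eq:S} show that $h\sim\Pi_B$ can be coupled
with $h^*\sim\Gamma$ so that
\begin{equation}\label{eq:couple}
h=h^*+o_*(\sqrt p),\qquad S(h)=T(h^*)+o_*(\sqrt p).
\end{equation}

\subsection{The lower bounds}

The variable $f_X(X^\top\beta_0(\tau_1))\|X\|^2/p$ has mean at least $1/K$ and
bounded second moment. By the Paley--Zygmund and Markov inequalities, the set
\[
\mathcal X_0=\{x:\ f_x(x^\top\beta_0(\tau_1))\ge c,\ \ cp\le\|x\|^2\le Cp\}
\]
has $P(\mathcal X_0)\ge c$ for suitable constants.

\begin{proof}[Proof of Theorem \ref{th:low}(a)]
The idea is that the density ratio of $\Gamma$ at two points depends on the
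signs of the true errors, which the empirical likelihood at those points does
not see.

Write $Y_i=F_{X_i}^{-1}(u_i)$, with $u_i$ uniform on $(0,1)$ and independent of
$X_i$. Let $\vartheta=c_1\min(\delta,1/p)$ with $c_1$ small, and let
$I=\{i:|u_i-\tau_1|<\vartheta\}$. Since $n\vartheta\ge c_1$, we have
$\Pr(|I|\ge n\vartheta)\ge c$. Let $Z^\circ$ be the conditional expectation of
$Z$ given $I$ and the observations outside $I$. Then
$E\|Z-Z^\circ\|^2\le Cp\vartheta\le C$.

Under $\Pr$, draw $h^1$ and $h^2$ independently from $\Gamma$. Under
$\Pr^\circ$, draw them from the same law with $Z$ replaced by $Z^\circ$. Under
$\Pr^\circ$, given all $(X_i,u_i)$, the log likelihood ratio of $\Pr$ to
$\Pr^\circ$ is $N(-v/2,v)$ with $v\le C\|Z-Z^\circ\|^2$. Its absolute value thus
has bounded mean. So an event whose $\Pr^\circ$-probability is bounded below
also has $\Pr$-probability bounded below.

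We work under $\Pr^\circ$. Put $a=V^{-1}G(h^1-h^2)$. Call $i\in I$ \emph{good} if
$|a_{[1]}^\top X_i|\ge c_1\sqrt p$, and if $g_i(h^1)$ and $g_i(h^2)$ stay
constant as $u_i$ runs through $(\tau_1-\vartheta,\tau_1+\vartheta)$. This
depends only on $(X_i,h^1,h^2)$. If $X_i\in\mathcal X_0$, then $Y_i$ runs through
an interval of length at most $C\vartheta$. Given $X_i\in\mathcal X_0$ and
$Z^\circ$, each of the $2k$ fitted values is normal with standard deviation at
least $c\delta$, and $a_{[1]}^\top X_i$ is normal with standard deviation at
least $c\sqrt p$. So $i$ is then good with probability at least $1-Cc_1\ge1/2$.
The expected fraction of good indices given $I$ is bounded below. Hence, with
probability at least $c$, there are at least $cn\vartheta$ good indices.

Condition on $I$, $h^1$, $h^2$, all the $X_i$, and all the $u_i$ except those
with good indices. This fixes $p_0\cR$ at $h^1$ and $h^2$. Let
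$\varphi=d\Pi/d\Gamma$. When it is defined and positive at both points,
$\log\varphi(h^1)-\log\varphi(h^2)$ is $a^\top Z$ plus a fixed number. It
therefore equals
\[
t_0+\sum_{i\ \mathrm{good}}\sign(\tau_1-u_i)\,\frac{a_{[1]}^\top X_i}{2\sqrt n},
\]
where $t_0$ is fixed and the signs are independent and symmetric. The second
moment of this expression is at least $cp\vartheta$, and its fourth moment is
at most three times the square of the second. By the Paley--Zygmund
inequality, it exceeds $c\sqrt{p\vartheta}$ in absolute value with probability
at least $c$.

Thus, with probability at least $c$ under $\Pr^\circ$ and hence under $\Pr$,
either $\Pi$ is undefined or
$\max_l|\log\varphi(h^l)|\ge c\sqrt{p\vartheta}$. When $\Pi$ is defined,
$2\TV(\Pi,\Gamma)=E\{|\varphi(h^l)-1|\mid D\}$. Hence
$E\,\TV(\Pi,\Gamma)\ge c\sqrt{p\vartheta}$, and
$p\vartheta=c_1\min(p\delta,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}(b)]
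We test normality by a rotation, in the spirit of Kac (1939). Draw
$h^1,h^2,h^3$ independently from $\Pi_B$, with average $\bar h$. With indices
modulo three, put
\[
h'^{\,l}=h^l+\frac{\sin\theta}{\sqrt3}(h^{l+1}-h^{l+2})
+(1-\cos\theta)(\bar h-h^l)\in B^* .
\]
In each coordinate this is a rotation of $\R^3$ about $(1,1,1)$. It preserves
Lebesgue measure, the sum $\sum_lq(h^l)$ for every quadratic polynomial $q$,
and the third power of every normal law. Let $\mathcal T$ be the infimum in the
theorem. Then $\Pi^{\otimes3}$ is within $6\mathcal T$ of its image under the
rotation. On the event of Lemma \ref{le:loc}(ii), this gives
\begin{equation}\label{eq:rot}
E\{|1-e^{-\Lambda}|\mid D\}\le C\mathcal T,\qquad
\Lambda=\sum_l\{U(h^l)-U(h'^{\,l})\}.
\end{equation}
Take $\theta=\theta_0\min\{1,1/(p\delta)\}$, where $\theta_0$ is a small
constant, and let $\sigma^2=\theta p\delta=\theta_0\min(1,p\delta)$. Then
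$\theta_0\eps\le\sigma^2\le\theta_0$. By \eqref{eq:rot}, it suffices to show that
$\Pr(|\Lambda|\ge c\sigma)\ge c$.

Append $a^l=V^{-1}S(h^l)+\eta z^l$, $l=1,2,3$, to the draws, with $\eta\le1$. Put
\[
w_i=\sum_la^{l\top}\{g_i(h'^{\,l})-g_i(h^l)\},\qquad
W=\sum_i\{w_i-E(w_i\mid\cF_{i-1})\}.
\]
For each pair we have $\Delta=O_*(\theta\sqrt p)$, so
$\eps\mathsf d\le C\sigma^2$. In Lemma \ref{le:exp}, replacing $V^{-1}S(h^l)$ by
$a^l$ costs at most $\eta(E\|\Delta r\|^2)^{1/2}\le C\eta\sigma$ in $L^1$. By
\eqref{eq:mart}, replacing $\Delta r$ by its martingale part then costs
$C_\eta\sigma^2$. By \eqref{eq:mart} for the pair $(0,h'^{\,l})$, the second term
in Lemma \ref{le:exp} has $L^1$ norm at most $C(\sqrt\theta\sigma+\sigma^2)$.
Hence
\begin{equation}\label{eq:LW}
E|\Lambda-W|\le C(\eta+\sqrt{\theta_0})\sigma+C_\eta\sigma^2+C\eps^2 .
\end{equation}

By \eqref{eq:flip}, $E(|w_i|^q\mid\omega,D_{-i})=O_*(\theta\delta^{q+1})$. The
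noise level enters this bound only through $1+\xi_i'$. As $\delta\to0$, the
finitely many moments that we use have bounds free of $\eta$ for large $n$.
Note that $n\theta\delta^3=\sigma^2$. Rosenthal's inequality for martingales
[Burkholder (1973)] gives
\[
EW^4\le CE\Bigl\{\sum_iE(w_i^2\mid\cF_{i-1})\Bigr\}^2+C\sum_iEw_i^4
\le C(\sigma^4+\sigma^2\delta^2)\le C\sigma^4 .
\]
Let $w$ be $w_i$ evaluated at the fresh observation. The cases $q=1,2$ and the
bound on $|L_i-1|$ give $EW^2\ge nEw^2-C_\eta\delta\sigma^2$.

We claim that $Ew^2\ge c\theta\delta^3$. For a small constant $t$, consider the
event that $X\in\mathcal X_0$ and, for all $l\ne l'$,
\[
|X^\top a^1_{[1]}|\ge t\sqrt p,\qquad
|X^\top(h^l-h^{l'})_{[1]}|\ge t\sqrt p,\qquad |h^l|_X\le\sqrt p/t .
\]
By \eqref{eq:couple}, the variables in the first two conditions are within
$o_p(\sqrt p)$ of variables that, given $D$ and $X\in\mathcal X_0$, are normal
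with variance at least $cp$. So the event has probability at least
$P(\mathcal X_0)-Ct-o(1)\ge c$.

On this event, consider the interval between the first fitted values at $h^l$
and at $h'^{\,l}$. Its length is at most $C\theta\delta/t$. If
$\theta_0\le ct^2$, the three intervals are disjoint, and the first has length
at least $ct\theta\delta$. They are also disjoint from the intervals of the
other levels, because
$X^\top\{\beta_0(\tau_j)-\beta_0(\tau_1)\}\ge(\tau_j-\tau_1)/K$. With conditional
probability at least $c\theta\delta$, the response $Y$ falls in the first
interval, and then $w^2\ge t^2\delta^2$. This proves the claim.

Thus $EW^2\ge c\sigma^2$. The Paley--Zygmund inequality gives
$\Pr(|W|\ge c_2\sigma)\ge c_2$, with $c_2$ free of $\eta$ and $\theta_0$. Choose
$\eta$, then $\theta_0$, and then $c_0$ so small that the right side of
\eqref{eq:LW} is at most $c_2^2\sigma/4$. This is possible because
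$\eps^2\le c_0^{3/4}\sigma/\sqrt{\theta_0}$. Markov's inequality now gives
$\Pr(|\Lambda|\ge c_2\sigma/2)\ge c_2/2$.
\end{proof}

\subsection{Coverage of posterior intervals}

\begin{proof}[Proof of Corollary \ref{co:cov}]
Let $\Sigma$ be the covariance of $h$ under $\Gamma$. Under $\Gamma$, $a^\top h$
has mean $-a^\top\Sigma GV^{-1}Z$ and variance $v=a^\top\Sigma a>0$. Since
$\Sigma GV^{-1}G\Sigma=\Sigma$, this mean has sampling variance $v$. Divided by
$\sqrt v$, it is asymptotically standard normal by Lyapunov's theorem. By
Theorem \ref{th:up} with $s=1$, $\Pi(a^\top h\le0)$ is asymptotically uniform on
$(0,1)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Write $f_0=f(0)$ and $f_1=f'(0)$. On vectors, the subscript $1$ now denotes the
intercept coordinate. Here $V=I/4$, $G=f_0I$, $\|X\|^2=p$,
$\sqrt n\delta^2\to\gamma$ and $\sqrt n\delta^3\to0$. Also
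$g(h)=\psi(h)X/\sqrt n$, where $\psi(h)=\frac12\sign(X^\top h-\sqrt n\,e)$.

Let $h\sim\Pi_B$ and $\lambda=\lambda(h)$. In \eqref{eq:couple}, $T(h^*)$ is
$N(0,I/4)$ and independent of $D$. The variable $\|Z\|^2$ has mean $p/4$ and
variance $O(p)$. With \eqref{eq:lam}, this gives
$\lambda=4T(h^*)+o_*(\sqrt p)$ and
\begin{equation}\label{eq:over}
\|h\|^2=\frac p{2f_0^2}+o_*(p),\qquad \lambda^\top h=\frac p{f_0}+o_*(p),\qquad
|h_1|+|\lambda_1|=o_*(\sqrt p).
\end{equation}

\emph{Step 1: the effect of one observation.} Let $\Pi_-$, $\ell_-$ and
$\lambda_-$ be $\Pi_B$, $\ell$ and $\lambda$ computed from $D_{-n}$. Recall that
$\Pi_-\le4\Pi_B$ and $\lambda_-=\lambda+O_*(\delta)$, so all our bounds apply to
draws from $\Pi_-$. Let $u=\ell^{(n)}-\ell_-$ and
$v(h)=\lambda_-(h)^\top X/\sqrt n$. At $\lambda_-$, the objective that defines
$\ell^{(n)}$ has gradient $g/(1+v\psi)$, and nearby its Hessian is
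$-I/4+O_*(\delta)$. Therefore, for either value $\psi=\pm1/2$,
\begin{equation}\label{eq:u}
u=\log(1+v\psi)+\delta^2/2+O_*(\delta^3)
=v\psi-v^2/8+\delta^2/2+O_*(\delta^3).
\end{equation}
For a second, conditionally independent draw $\bar h$, define
\begin{align*}
I_1(h,\bar h)&=P\bigl[v(\bar h)\{|X^\top\bar h|-|X^\top(\bar h-h)|\}\bigr],\\
I_2(h,\bar h)&=\sqrt n\,P\bigl[v(h)v(\bar h)\sign\{X^\top(\bar h-h)\}\bigr].
\end{align*}
Both integrands are odd in $X$, so the integrals vanish if the intercept
coordinate of $X$ is set to zero. By \eqref{eq:over}, doing so changes each
linear form in $X$ by a negligible fraction of its order. It changes the sign
in $I_2$ with probability $o(1)$, because $X^\top(\bar h-h)/\sqrt p$ has a
nondegenerate normal limit by \eqref{eq:couple}. Hence $I_1(h,\bar h)$,
$I_1(h,h)$ and $I_2(h,\bar h)$ are $o_*(1)$.

\emph{Step 2: the multiplier.} Expanding the first coordinate of
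$\sum_ig_i/(1+\lambda^\top g_i)=0$ gives
\[
S_1(h)=\tfrac14\lambda^\top P_nX-\tfrac14n^{-1/2}P_n\{\psi(h)(\lambda^\top X)^2\}
+O_*(\sqrt n\delta^3).
\]
By \eqref{eq:vc}, $\|P_n\psi(h)XX^\top\|\le\kappa_n\delta+C\|h\|/\sqrt n$, so the
second term is $o_*(1)$. Since $(P_n-P)X=O_*(\delta)$ is independent of
$T(h^*)$, we also have $\lambda^\top(P_n-P)X=o_*(1)$. Thus
$\lambda_1=4S_1(h)+o_*(1)$. By Taylor's theorem and \eqref{eq:over},
$b_1(h)=f_1\|h\|^2/(2\sqrt n)+o_*(1)=\mu/4+o_*(1)$.

For $r_1(h)$, apply Lemma \ref{le:mart} with $\omega=h$ to the pair $(0,h)$. The
martingale part has second moment at most $C\delta$. The density $L_n$ is
proportional to $e^{-u(h)}/\Pi_-e^{-u}$. By \eqref{eq:u} and
$P(v\psi)=O_*(\delta^2)$,
\[
L_n-1=\Pi_-(v\psi)-v(h)\psi(h)+O_*(\delta^2),
\]
with a bound on the remainder that is free of $Y$. Now
$\int_0^x\sign(\bar x-y)\,dy=|\bar x|-|\bar x-x|$. Integrating over $e$ gives
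\[
\sqrt n\,P[(L_n-1)\{\psi(h)-\psi(0)\}]
=\tfrac12f_0\{\Pi_-I_1(h,\cdot)-I_1(h,h)\}+O_*(\sqrt n\delta^3)=o_*(1).
\]
By \eqref{eq:comp} and symmetry in $i$, $E|r_1(h)|\to0$. We have shown that
\begin{equation}\label{eq:l1}
E|\lambda_1-4T_1(h)-\mu|\to0 .
\end{equation}

\emph{Step 3: integration by parts.} We follow Stein's (1972) method. Let $h$
and $\bar h$ be independent draws from $\Pi_B$, and let
$\phi,\bar\phi\in C_c^\infty(\R)$. Let $\Theta$ be
$\phi\{T_1(h)\}\bar\phi\{T_1(\bar h)\}$ times a smooth cutoff in $h$. The cutoff
has bounded gradient, equals one for $\|h\|\le C_3\rho$, and vanishes near the
boundary of $B$.

As a function of $h_1$, $e^{-\ell}$ is a step function. It jumps where
$X_i^\top h=\sqrt n\,e_i$, and there the $i$th score passes from $-1/2$ to $1/2$.
We integrate by parts in $h_1$. The $n$ jump terms have equal expectations, so
we let the jumping observation be the fresh one, and we change variables from
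$e$ to $h_1$. By \eqref{eq:u}, the jump of $e^{-u}$ is $-v+O_*(\delta^3)$. Write
$E_-$ for expectation when $h$ and $\bar h$ are drawn from $\Pi_-$. Then
\[
E\frac{\partial\Theta}{\partial h_1}
=\sqrt n\,E_-\biggl[\Theta\,f(e)\{v(h)+O_*(\delta^3)\}
\frac{e^{-u(\bar h)}}{(\Pi_-e^{-u})^2}\bigg|_{e=X^\top h/\sqrt n}\biggr].
\]
Here $f(e)=f_0+f_1X^\top h/\sqrt n+O_*(\delta^2)$, and the ratio is
$1-v(\bar h)\psi(\bar h)+2\Pi_-(v\psi)+O_*(\delta^2)$. At this value of $e$,
$\psi(\bar h)=\frac12\sign\{X^\top(\bar h-h)\}$. Also
$\Theta=\Theta_-+O(n^{-1/2})$, where $\Theta_-$ is computed from $D_{-n}$. After
integration over $X$, the first-order terms of the ratio are multiples of
$I_2(h,\bar h)$ and $\Pi_-I_2(h,\cdot)$, which are $o_*(1)$. Hence
\[
E\frac{\partial\Theta}{\partial h_1}
=E_-\bigl[\Theta_-\{f_0\lambda_{-,1}+f_1\lambda_-^\top h/\sqrt n\}\bigr]+o(1).
\]
Under $E_-$, observation $n$ is independent of the draws. So by \eqref{eq:u}, the
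density of $\Pi_B^{\otimes2}$ relative to $\Pi_-^{\otimes2}$ is
$1+O_*(\delta)$. The term in braces is $o_*(\sqrt p)$, and $\delta\sqrt p$ is
bounded. We may therefore drop all the subscripts ``$-$'' at a cost of $o(1)$.
With \eqref{eq:over} and \eqref{eq:l1}, this gives
\begin{equation}\label{eq:stein}
E\bigl[\{\phi'(T_1)-(4T_1+2\mu)\phi(T_1)\}\bar\phi(\bar T_1)\bigr]\to0,
\end{equation}
where $T_1=T_1(h)$ and $\bar T_1=T_1(\bar h)$.

The pair $(T_1,\bar T_1)$ is tight, by Lemma \ref{le:loc}(ii) and by
\eqref{eq:W} for the projection on the intercept. By \eqref{eq:stein}, in every
subsequential limit the law of $T_1$ given $\bar T_1$ is $N(-\mu/2,1/4)$. By
symmetry, the pair converges to two independent variables with this law. So
$\Pi_B(2T_1\le x)$ has mean tending to $\Phi(x+\mu)$ and variance tending to
zero. Since $T_1=f_0\sqrt n(\beta_I-\tilde\beta_I)$, the first assertion
follows. The coverage statement follows because the standardized error of
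$\tilde\beta_I$ is $-2Z_1$, which is asymptotically standard normal.
\end{proof}

\end{document}
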